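\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\p}{\partial}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Instability of ion acoustic cnoidal waves and solitons at every oblique angle to the magnetic field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Long wave expansions assign to ion acoustic waves in a magnetized plasma a critical angle of propagation, beyond which no growth is found. We treat finite wavenumbers exactly and prove that every cnoidal wave of the Zakharov--Kuznetsov equation is linearly unstable at every oblique angle. The sharp band of transverse wavenumbers that grow at all angles is obtained in closed form. The soliton is shown to have exactly one growing mode throughout its band, whatever the angle. We end with some history.
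\end{abstract}

\section{Introduction}
Goldstein and Infeld (2016) extended the long wave stability analysis of Infeld (1985) to cnoidal waves of the Zakharov--Kuznetsov equation (ZK, 1974) that travel at an angle $\theta$ to the magnetic field. For perturbations along the crests, their cubic dispersion relation gives no first order growth above a critical angle. Biondini and Chernyavsky (2024) derived modulation equations for any direction of propagation, again a long wave theory. For the oblique soliton, Allen and Rowlands (1995) found by multiple scale expansion that growth survives at higher order. The rigorous instability results known to us concern propagation along the field: Johnson (2010) and Natali (2023) for periodic waves, and Bridges (2000), Rousset and Tzvetkov (2008) and Yamazaki (2017) for solitons.

Here we make no expansion in wavenumber, amplitude or angle. We prove that no angle short of $\pi/2$ stabilizes any of these waves, and we determine which transverse wavenumbers always grow.

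With the field along $x$, ZK reads
\begin{equation}
n_t+\tfrac13(\p_x^2+\p_y^2+3n)\,n_x=0 .
\end{equation}
We use the coordinates $\xi=x\cos\theta+y\sin\theta$ and $\eta=x\sin\theta-y\cos\theta$, so that $\p_x=\cos\theta\,\p_\xi+\sin\theta\,\p_\eta$. By symmetry it is enough to take $0\le\theta<\pi/2$.

\section{The wave and its perturbations}
The invariance $n\mapsto c+n(x-ct,y,t)$ brings a plane wave to rest. Its profile then obeys $\frac13n_0''+\frac12n_0^2=\text{const}$, and up to translation the nonconstant periodic solutions are
\begin{equation}
n_0(\xi)=-4\wp(\xi+i\lambda'/2).
\end{equation}
The Weierstrass function has periods $\lambda$ and $i\lambda'$, and
\[
\wp'^2=4(\wp-e_1)(\wp-e_2)(\wp-e_3),\quad e_1>e_2>e_3,\quad \textstyle\sum e_i=0,\quad g_2=2\sum e_i^2 .
\]
On the physical line $z=\xi+i\lambda'/2$ we have $e_3\le\wp\le e_2$. On the real $z$ axis, which passes through poles, $\wp\ge e_1$. We put $\kappa=2\pi/\lambda$. The soliton is the limit $e_2=e_1$.

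A perturbation $\delta n=v(\xi)e^{i(k\eta-\Omega t)}$, with $k>0$, satisfies
\begin{equation}\label{ev}
JLv=\omega v,\qquad J=D+a,\qquad L=D^2+12\wp+k^2,
\end{equation}
where $D=-i\p_\xi$, $a=k\tan\theta$ and $\omega=-3\Omega/\cos\theta$. Equivalently,
\begin{equation}\label{sys}
u=-v''+(12\wp+k^2)v,\qquad u'+iau=i\omega v .
\end{equation}
For a periodic wave we impose $v(\xi+\lambda)=e^{i\mu\lambda}v(\xi)$ with $\mu$ real. We write $A_\mu$ for $JL$ on such functions; it has compact resolvent. In the notation of Goldstein and Infeld, $(\mu,k)=K(\cos\psi,\sin\psi)$.

The map $v(\xi)\mapsto\overline{v(-\xi)}$ sends $\omega$ to $\bar\omega$, so any nonreal eigenvalue yields a growing mode. We call $k$ \emph{unstable} at the angle $\theta$ if some $A_\mu$ has a nonreal eigenvalue, and \emph{stable} otherwise. We allow $a$ to be any real number. Complex conjugation gives the further symmetry
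\begin{equation}\label{sym}
(a,\mu,\omega)\mapsto(-a,-\mu,-\omega).
\end{equation}

The energy of a perturbation is $Q(v)=\langle Lv,v\rangle$. For an eigenfunction, $\omega Q(v)=\langle Ju,u\rangle$ is real, so
\begin{equation}\label{neutral}
\Im\omega\ne0\quad\Longrightarrow\quad Q(v)=0 .
\end{equation}
A real eigenvalue is of \emph{positive type} if $Q$ is positive definite on its eigenspace. Such an eigenvalue is semisimple, because an eigenfunction in the range of $JL-\omega$ has $Q=0$.

We use two classical results.

\emph{Lam\'e spectrum} (Ince 1940). The band edges of $D^2+12\wp$ are $0$, with eigenfunction $\wp'$, and the six numbers $-3e_i\pm\sqrt{15g_2-36e_i^2}$. The edges with $i=1$ are periodic and have opposite signs, while those with $i=2,3$ are antiperiodic. The lowest band is $[-k_0^2,-k_1^2]$, where
\begin{equation}\label{k01}
k_0^2=3e_1+\sqrt{15g_2-36e_1^2},\qquad k_1^2=3e_2+\sqrt{15g_2-36e_2^2}.
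\end{equation}
Its ends are attained at $\mu=0$ and $\mu=\kappa/2$ respectively. At $\mu=0$ the second eigenvalue is $0$.

\emph{Pontryagin's theorem} (1944; see Bogn\'ar 1974). Let a Hilbert space carry the form $[f,g]=(Gf,g)$, where $G$ is bounded, self-adjoint and boundedly invertible, with a one dimensional negative spectral subspace. Then every operator that is self-adjoint for this form has an eigenvector with $[v,v]\le0$.

We apply this in $H^1$ with $[f,g]=\langle Lf,g\rangle$, when $L$ is invertible and has one negative eigenvalue. The operator $JL$ with domain $H^4$ is symmetric for this form. It is also self-adjoint. Indeed, $L$ maps $H^4$ onto $H^2$, so if $[JLf,g]=[f,h]$ for all $f\in H^4$, then $JLg=h\in H^1$ and hence $g\in H^4$.

\section{Range of unstable wavenumbers}
\begin{theorem}\label{T1}
For every cnoidal wave the following hold.
\begin{enumerate}
\item[(i)] Each $k$ with $0<k<k_1$ is unstable at every angle $0\le\theta<\pi/2$.
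\item[(ii)] Let $k_1<k<k_0$. For all large integers $m$, $k$ is unstable when $k\tan\theta=m\kappa$ and stable when $k\tan\theta=(m+\frac12)\kappa$.
\item[(iii)] Each $k\ge k_0$ is stable at every angle.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{T2}
For the soliton, $k_0^2=k_1^2=15e_1$. At every angle $0\le\theta<\pi/2$ and for every $0<k<k_0$, problem \eqref{ev} in $L^2(\mathbb R)$ has exactly one eigenvalue with $\Im\Omega>0$. This eigenvalue is algebraically simple, and there are no real eigenvalues. For $k\ge k_0$ there is no growing mode.
\end{theorem}

Part (ii) shows that neither $k_1$ in (i) nor $k_0$ in (iii) can be improved.

Goldstein and Infeld scale the wave so that $n_0'^2=n_0-n_0^3+\zeta$, with roots $n_1<n_2<n_3$. Then $e_i=-n_i/4$, $g_2=1/4$, and
\begin{equation}
k_0^2=\tfrac12\sqrt{15-9n_1^2}-\tfrac34n_1,\qquad k_1^2=\tfrac12\sqrt{15-9n_2^2}-\tfrac34n_2 .
\end{equation}
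For $\zeta=0$ their critical angle is about $45.4^\circ$. By Theorem \ref{T1} this wave is unstable on both sides of that angle for all $0<k^2<\sqrt{15}/2\approx1.936$. It is stable for $k^2\ge(3+2\sqrt6)/4\approx1.975$. For the soliton both limits equal $5\sqrt3/4$. There is no conflict with their cubic, which describes only the first order in $K$.

The idea behind Theorem \ref{T1} is as follows. As $\mu$ varies, a mode of negative energy is forced to meet modes of positive energy. Stability would require it to pass through them without coupling, and the poles of $\wp$ forbid this.

For the proofs we rescale lengths so that $e_1=1/3$.

\section{Double frequencies}
We first look at solutions near a pole, where $\wp=z^{-2}+O(z^2)$. This is a regular singular point of the third order equation \eqref{sys}.

\begin{lemma}\label{pole}
Let $\omega\ne0$. Suppose a nonzero solution of \eqref{sys} is multiplied by a constant when continued once around $z=0$. Then it is holomorphic there, with $v=O(z^4)$ and $u=O(z^5)$.
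\end{lemma}

\begin{proof}
Since the singular point is regular, we may write $v=z^m(1+v_1z+v_2z^2+\dots)$ with $m\in\mathbb C$. Then $u=z^{m-2}(u_0+u_1z+u_2z^2+\dots)$, where
\[
u_0=12-m(m-1),\quad u_1=[12-m(m+1)]v_1,\quad u_2=[12-(m+1)(m+2)]v_2+k^2 .
\]
The second equation of \eqref{sys} is
\begin{equation}\label{int}
(e^{iaz}u)'=i\omega e^{iaz}v .
\end{equation}
Its lowest order gives $(m-2)u_0=0$, so $m$ is $-3$, $2$ or $4$.

If $m=-3$, then \eqref{int} gives $u=O(z^{-2})$. Hence $v_1=0$ and $v_2=-k^2/10$, and the residue of $e^{iaz}v$ is $-(k^2+5a^2)/10\ne0$. This contradicts \eqref{int}, as a derivative has no residue.

If $m=2$, then $u_0=10$ and $u_2=k^2$. But \eqref{int} gives $u=10e^{-iaz}+O(z^3)$, so $k^2=-5a^2$, which is impossible.

Thus $m=4$ and $u_0=0$, and \eqref{int} gives $u=O(z^5)$.
\end{proof}

Next we locate real frequencies whose energy must be positive.

\begin{lemma}\label{pos}
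A real eigenvalue $\omega$ of $A_\mu$ is of positive type in either of these cases:
\begin{enumerate}
\item[(a)] $|\omega|$ exceeds a bound that does not depend on $\mu$;
\item[(b)] $a\omega>0$, $|a|>3$ and $|\omega|\ge8$.
\end{enumerate}
\end{lemma}

\begin{proof}
On the physical line $12\wp=-2+V$ with $|V|\le6(e_2-e_3)\le18e_1=6$. Expand an eigenfunction as $v=\sum v_pe^{ip\xi}$ over $p\in\mu+\kappa\mathbb Z$. If $p=-a$ occurs, then $v_p=0$ and we omit that term. Put
\[
\sigma=\frac{\omega}{p+a},\qquad \beta=p^2+k^2-2 .
\]
Then $u_p=\sigma v_p$ and $(Vv)_p=(\sigma-\beta)v_p$. With the norm normalized by $\|v\|^2=\sum|v_p|^2$, this gives
\[
Q(v)=\sum\sigma|v_p|^2,\qquad \sum(\sigma-\beta)^2|v_p|^2\le36\sum|v_p|^2 .
\]
So $Q(v)>0$ follows if we find $\tau>0$ such that
\begin{equation}\label{tau}
T:=(\sigma-\beta)^2+\tau\sigma>36\qquad\text{for all }p\ne-a .
\end{equation}
Minimizing over $\sigma$ shows that always $T\ge\tau\beta-\tau^2/4$.

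(a) Take $\tau=12$. If $|p|\ge3$, then $\beta>7$ and $T>48$. If $|p|<3$, then $\beta$ is bounded and $|\sigma|\ge|\omega|/(|a|+3)$, so \eqref{tau} holds for large $|\omega|$.

(b) By \eqref{sym} we may assume $a>3$ and $\omega\ge8$. Take $\tau=9a$. There are four cases.
\begin{itemize}
\item If $-a<p\le3$, then $\sigma\ge8/(a+3)>4/a$, so $\tau\sigma>36$.
\item If $p>3$, then $\beta>7$ and $\sigma>0$. Either $\sigma>7$ and $\tau\sigma>36$, or $T\ge(7-\sigma)^2+27\sigma>49$.
\item If $p<-a$ and $\sigma\le-\tau$, then $\beta>7$ and $T\ge\beta^2+\sigma(\sigma+\tau)>49$.
\item If $p<-a$ and $\sigma>-\tau$, then $|p+a|>8/(9a)$, so $\beta>a^2-2/9$. Hence $T>9a(a^2-\frac94a-\frac29)>54$. \qedhere
\end{itemize}
\end{proof}

The next lemma is the main step.

\begin{lemma}\label{double}
If a real eigenvalue $\omega\ne0$ of $A_\mu$ has two independent eigenfunctions, it is of positive type.
\end{lemma}

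\begin{proof}
\emph{A solution regular at a row of poles.} Let $S_\pm$ be the strips $0<\pm\Im z<\lambda'$. The domain $G=S_+\cup(0,\lambda)\cup S_-$ is simply connected and free of poles, so the solutions of \eqref{sys} on $G$ form a three dimensional space. Those with $v(z+\lambda)=e^{i\mu\lambda}v(z)$ in $S_+$ form a subspace of dimension at least two. Since $\wp$ has period $i\lambda'$, the same is true of $S_-$. The two subspaces therefore share a solution $w\ne0$.

The Bloch relation extends $w$ to a single valued function on $|\Im z|<\lambda'$ with the points $\lambda\mathbb Z$ removed. By Lemma \ref{pole}, $w$ vanishes to fourth order at $0$ and at $\lambda$, and $u=Lw$ vanishes to fifth order.

We now work on the real interval $0<z<\lambda$, over which all integrals are taken. These orders of vanishing remove every boundary term below. We shall show that $\omega$ falls under Lemma \ref{pos}(b).

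\emph{The weight.} Put $\rho=\wp''$ and $P_i=\wp-e_i\ge0$. Then $\rho=2[P_1(P_2+P_3)+P_2P_3]>0$. The inequality of arithmetic and geometric means gives
\[
\rho^2\ge16P_1P_2P_3(P_2+P_3)=4\wp'^2(2\wp+\tfrac13).
\]
Since $\rho'=12\wp\wp'$ and $\wp\ge\frac13$,
\[
R:=\frac{\rho'^2}{4\rho^2}\le\frac{9\wp^2}{2\wp+1/3}\le6\wp-1 .
\]
Consequently
\begin{equation}\label{wt}
12\wp-R\ge3,\qquad
\frac{(\sqrt\rho)''}{\sqrt\rho}=\frac{\rho''}{2\rho}-R=6\wp+\frac{6\wp'^2}{\rho}-R\ge1 .
\end{equation}
Integration by parts gives, for $f=u$ or $f=w$,
\begin{equation}\label{gs}
\int\rho|f'|^2=\int|(\sqrt\rho f)'|^2+\int\frac{(\sqrt\rho)''}{\sqrt\rho}\,\rho|f|^2 .
\end{equation}

\emph{Two identities.} By \eqref{sys}, $|u|^2+2\omega\Im(\bar ww')$ has zero derivative. It vanishes at $z=0$, so
\begin{equation}\label{flux}
|u|^2=-2\omega\Im(\bar ww').
\end{equation}
Also $L(u'+iau)=i\omega u$. Multiply this by $\wp'\bar u$, integrate, and take the real part. With $\varphi=\wp'$ and $q=12\wp+k^2$ we obtain
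\[
\int3\varphi'|u'|^2+2a\varphi'\Im(\bar uu')+[(q\varphi)'-\varphi''']\,|u|^2=0 .
\]
Because $\varphi''=12\wp\varphi$, this reduces to
\begin{equation}\label{vir}
\int\rho\left[3|u'|^2+2a\Im(\bar uu')+k^2|u|^2\right]=0 .
\end{equation}

\emph{The bound on $a$.} Put $h=\sqrt\rho\,u$, which is not identically zero. By \eqref{wt}, \eqref{gs} and \eqref{vir},
\[
0\ge\int3|h'|^2+2a\Im(\bar hh')+(3+k^2)|h|^2\ge\left(3+k^2-\frac{a^2}3\right)\int|h|^2 .
\]
Hence $|a|>3$.

\emph{The sign and size of $\omega$.} Define
\[
X=\int\rho|w|^2,\qquad Y=\int\rho\Re(\bar wu),\qquad W=\int\rho|u|^2 ,
\]
and put $g=\sqrt\rho\,w$. Integrating by parts and using \eqref{gs} and \eqref{wt},
\begin{equation}\label{Y}
Y=\int\rho|w'|^2+(\rho q-\tfrac12\rho'')|w|^2=\int|g'|^2+(q-R)|g|^2\ge\int|g'|^2+3X .
\end{equation}
Substituting $u'=i(\omega w-au)$ in \eqref{vir} gives
\[
4a\omega Y=3\omega^2X+(a^2+k^2)W ,
\]
so $a\omega>0$.

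By \eqref{flux}, $W\le2|\omega|\int|g||g'|$, so $W^2\le4\omega^2X\int|g'|^2$. Moreover $Y^2\le XW$. With $\gamma=Y/X$, inequality \eqref{Y} therefore yields $\gamma\ge3+\gamma^4/(4\omega^2)$. Hence
\[
\omega^2\ge\min_{\gamma>3}\frac{\gamma^4}{4(\gamma-3)}=64 .
\]
All the conditions of Lemma \ref{pos}(b) hold.
\end{proof}

\section{Counting real frequencies}
Let $\nu(\mu)$ be the number of negative eigenvalues of $L$ with Bloch exponent $\mu$, and put
\[
N(\mu)=\nu(\mu)-\lfloor(\mu+a)/\kappa\rfloor .
\]

\begin{lemma}\label{count}
Assume that $A_\mu$ has only real eigenvalues for every $\mu$. Suppose that $L$ and $J$ are invertible at $\mu_0$, and that $N(\mu)\ge N(\mu_0)$ for all $\mu\le\mu_0$. Then every positive eigenvalue of $A_{\mu_0}$ is of positive type.
\end{lemma}

\begin{proof}
\emph{Step 1. For a fixed real $\omega$, its algebraic multiplicities as an eigenvalue of $A_\mu$, summed over $0\le\mu<\kappa$, total at most three.}

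Let $M(\omega)$ be the $3\times3$ period matrix of \eqref{sys}, and let $F(\omega,\mu)=\det(M(\omega)-e^{i\mu\lambda})$. The order of a zero of $F(\cdot,\mu)$ equals its algebraic multiplicity as an eigenvalue (Gardner 1993). Suppose this order is $m$ at $(\omega,\mu_*)$.

The $m$ nearby zeros have Puiseux expansions $\omega+c(\mu-\mu_*)^\alpha+\dots$ with $\alpha>0$. They are real on both sides of $\mu_*$, so each leading exponent $\alpha$ is an integer. Hence $F(\omega,\mu)=O(|\mu-\mu_*|^m)$. Thus $e^{i\mu_*\lambda}$ is a root of multiplicity at least $m$ of a cubic, and the claim follows.

\emph{Step 2. Labelling the eigenvalues.}

For $r\ge0$ consider, on pairs of Bloch functions,
\[
H(r,\mu)=\begin{pmatrix}L&-r\\-r&J\end{pmatrix}.
\]
This operator is self-adjoint with compact resolvent. After removal of the factor $e^{i\mu\xi}$, its resolvent is norm continuous in $(r,\mu)$. Its eigenvalues, repeated by multiplicity, thus form a nondecreasing sequence of continuous functions $\Lambda_j(r,\mu)$, $j\in\mathbb Z$.

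At $r=0$ they are the eigenvalues of $L$ together with the numbers $\mu+a+\kappa\mathbb Z$. We can therefore number them so that
\begin{equation}\label{label}
\Lambda_j(0,\mu)<0\iff j\le N(\mu).
\end{equation}
The operators at $\mu$ and $\mu+\kappa$ coincide, and $N(\mu+\kappa)=N(\mu)-1$. Hence
\begin{equation}\label{shift}
\Lambda_j(r,\mu+\kappa)=\Lambda_{j+1}(r,\mu).
\end{equation}

For $r>0$, the kernel of $H$ consists of the pairs $(v,Lv/r)$ with $A_\mu v=r^2v$. On this kernel the quadratic form of $\p_rH$ is $-2Q(v)/r$. We give each zero $r>0$ of $\Lambda_j(\cdot,\mu)$ a weight, as follows.
\begin{itemize}
\item If $r^2$ is of positive type, first order perturbation theory shows that every $\Lambda_j$ vanishing at $r$ crosses zero strictly downwards. Each gets weight one.
\item Otherwise the kernel is a line, by Lemma \ref{double}. Exactly one $\Lambda_j$ vanishes. It is analytic nearby, and $\p_r\Lambda_j\ge0$ at the zero. Its weight is the order of the zero. This equals the algebraic multiplicity of $r^2$, since both equal the order of the pole of $H^{-1}$.
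\end{itemize}
In both cases the weights, summed over $j$, give the algebraic multiplicity.

For each $j$, the total weight near a given zero is unchanged by a small change of $\mu$. In the first case the nearby zeros are again downward crossings, so there is exactly one. In the second case the nearby eigenvalues keep their total multiplicity and are real by assumption, and no other label vanishes nearby.

\emph{Step 3. The total weight for one label.}

By Lemma \ref{pos}(a) there is an $r_0$, independent of $\mu$, such that all zeros with $r\ge r_0$ are downward crossings. So each $\Lambda_j$ has at most one zero there.

The operator $A_\mu$ is a first order perturbation of $J(D^2+k^2)$, and its eigenvalues are asymptotic to $(m\kappa)^3$ as $m\to\pm\infty$. Infinitely many labels therefore have a zero beyond $r_0$. These labels satisfy $\Lambda_j(r_0,\mu)>0$, so they include arbitrarily large $j$. By the ordering, every $\Lambda_j(r,\mu)$ is negative for large $r$. In particular, no zero can enter from $r=\infty$ as $\mu$ varies.

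Fix $j$, and let $Z_\delta(\mu)$ be the total weight of the zeros of $\Lambda_j(\cdot,\mu)$ in $r>\delta$. It has two properties.
\begin{enumerate}
\item[(A)] For $\delta\ge0$, $Z_\delta$ is locally constant wherever $\Lambda_j(\delta,\mu)\ne0$. If $\delta>0$ and $\Lambda_j(\delta,\mu_*)=0$, the values of $Z_\delta$ on the two sides of $\mu_*$ differ by at most the weight of this zero.
\item[(B)] $Z_\delta(\mu)\le1$ for large $|\mu|$. Indeed, by \eqref{shift}, $\Lambda_j$ then has no zero with $r\le r_0$.
\end{enumerate}

\emph{Step 4. The contradiction.}

Suppose that a positive eigenvalue of $A_{\mu_0}$ is not of positive type, and let $j$ be its label. The corresponding zero either has weight at least two, or is an upward crossing that must be followed by another zero. So $Z_0(\mu_0)\ge2$. Also $\Lambda_j(0,\mu_0)\ne0$, because $L$ and $J$ are invertible.

If $\Lambda_j(0,\mu_0)<0$, then \eqref{label} and the hypothesis on $N$ give $\Lambda_j(0,\mu)<0$ for all $\mu\le\mu_0$. By (A), $Z_0\ge2$ on this half line. This contradicts (B).

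If $\Lambda_j(0,\mu_0)>0$, then $Z_0(\mu_0)$ is odd, hence at least three. Choose $\delta>0$ below all zeros of $\Lambda_j(\cdot,\mu_0)$. By (B), $Z_\delta$ rises from at most one to at least three and then falls back to at most one. By (A), the weights of the zeros on the line $r=\delta$, $\mu\in\mathbb R$, total at least four. But by \eqref{shift} this total is the sum over all labels and over $0\le\mu<\kappa$. By Step 1 it is at most three.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
(iii) Here $L\ge0$. A nonreal eigenvalue would have $Q(v)=0$ by \eqref{neutral}. Then $Lv=0$ and $\omega=0$, a contradiction.

(i) Since $k<k_1$, we have $\nu(\mu)\ge1$ for all $\mu$. At $\mu=0$ the two lowest eigenvalues of $L$ are $k^2-k_0^2<0$ and $k^2>0$. So we can choose a small $\mu_0$ at which $\nu=1$ and both $L$ and $J$ are invertible.

Suppose $k$ is stable. Pontryagin's theorem gives an eigenfunction of $A_{\mu_0}$ with $Q\le0$, and its eigenvalue is real and nonzero. By \eqref{sym} we may take this eigenvalue to be positive. Since $\nu$ is minimal at $\mu_0$, we have $N(\mu)\ge N(\mu_0)$ for $\mu\le\mu_0$. This contradicts Lemma \ref{count}.

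(ii) Choose $C>0$ with $12\wp+k^2\ge-C$ on the physical line, and fix a small $d>0$. Suppose $\operatorname{dist}(\mu+a,\kappa\mathbb Z)\ge d$. We claim that $L+3CaJ^{-1}>0$ once $|a|$ is large, uniformly in such $\mu$.

This operator is bounded below by the Fourier multiplier $p^2-C+3Ca/(p+a)$. For $a>0$ the multiplier is at least $C/2$ when $|p|\le a$, and at least $a^2-C-3Ca/d$ otherwise. The case $a<0$ follows by symmetry. This proves the claim. An eigenfunction with $\omega\ne0$ has $J^{-1}v=Lv/\omega$, so
\begin{equation}\label{big}
Q(v)\,(1+3Ca/\omega)>0 .
\end{equation}
In particular $Q(v)\ne0$, and $\omega$ is real by \eqref{neutral}.

Let $a=(m+\frac12)\kappa$ with $m$ large. As $k>k_1$, we have $L>0$ for $\mu$ within $d$ of $\kappa/2$ modulo $\kappa$, if $d$ is small enough. The eigenvalues are then real, as in (iii). All other $\mu$ are covered by \eqref{big}. So $k$ is stable.

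Now let $|a|=m\kappa$ with $m$ large. By \eqref{sym} we may take $a<0$. As $k<k_0$, for small $d$ the operator $L$ is invertible with $\nu=1$ for $0\le\mu\le d$. Put $\mu_0=d$. Then $N(\mu)\ge N(\mu_0)$ for $\mu\le\mu_0$. Indeed, on passing to $\mu<0$ the floor term adds at least one to $N$, while $\nu$ loses at most one. Pontryagin's theorem gives an eigenfunction at $\mu_0$ with $Q\le0$, and \eqref{big} forces $\omega>0$. By Lemma \ref{count}, $k$ cannot be stable.
\end{proof}

\section{The soliton}
With $e_1=e_2=1/3$ we have $12\wp=4+12/\sinh^2z$, and on the physical line $z=\xi+i\pi/2$,
\[
L=D^2+4+k^2-12\operatorname{sech}^2\xi .
\]
The spectrum of $L-k^2$ is $\{-5,0,3\}\cup[4,\infty)$, and $k_0^2=5$. The continuous spectrum of $JL$ fills the real axis. The task is to show that the mode of negative energy cannot lie embedded in it.

\begin{proof}[Proof of Theorem \ref{T2}]
For $k^2\ge5$ we argue as in Theorem \ref{T1}(iii). Let $0<k^2<5$, so that $L$ is invertible with one negative eigenvalue. Then $\omega=0$ is not an eigenvalue, since $J$ is injective on $L^2$.

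Suppose $v\in L^2$ is an eigenfunction with real $\omega\ne0$. At infinity, \eqref{sys} approaches exponentially fast a constant coefficient equation, whose solutions $e^{ip\xi}$ satisfy
\[
(p+a)(p^2+4+k^2)=\omega .
\]
This real cubic has at most one root in each of the open upper and lower half planes. By Levinson's asymptotic theory, the solutions that are square integrable at $+\infty$ therefore form a space of dimension at most one, and they decay exponentially with their derivatives. The same holds at $-\infty$.

Continue $v$ to the strip $0<\Im z<\pi$ and to the two half planes $\pm\Re z>0$. The coefficients are bounded for $|\Re z|\ge1$. By Gronwall's inequality along vertical segments, the decay is then uniform in horizontal strips. So in each half plane $v(z+i\pi)$ is again a decaying solution, and
\[
v(z+i\pi)=c_\pm v(z)\qquad\text{for }\pm\Re z>0 ,
\]
with constants $c_\pm\ne0$.

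The two continuations of $v$ below the pole $z=0$ are thus $v(z+i\pi)/c_+$ and $v(z+i\pi)/c_-$. They are proportional, so Lemma \ref{pole} applies. It shows that $v$ is holomorphic at $0$ and that $c_+=c_-=c$. Hence $v$ is entire, with $v(z+i\pi)=cv(z)$.

Shifting the contour in $\hat v(p)=\int v(z)e^{-ipz}dz$ by $i\pi$ now gives $\hat v(p)=ce^{\pi p}\hat v(p)$. So $v=0$, and there are no real eigenvalues.

Pontryagin's theorem supplies an eigenvalue, which must be nonreal. It and its conjugate give one growing and one damped mode. Since $JL$ is symmetric for $[\cdot,\cdot]$, this form vanishes identically on the span of all generalized eigenfunctions with $\Im\Omega>0$. A nondegenerate form with one negative direction cannot vanish on a two dimensional subspace. The growing mode is therefore unique and algebraically simple.
\end{proof}

The proofs of Theorem \ref{T1}(i), (iii) and Theorem \ref{T2} hold for every real $a$. They therefore cover three dimensional perturbations too. One takes $k$ to be the length of the transverse wave vector and $a=k_\eta\tan\theta$, where $k_\eta$ is its component along $\eta$.

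\section{Some history}
Laedke and Spatschek (1982) and Infeld (1985) treated waves moving along the field. Allen and Rowlands (1993, 1995) developed multiple scale expansions for the soliton, and the prediction that it stays unstable beyond the critical angle is theirs. Theorem \ref{T2} proves this for the whole band. At $\theta=0$ it reduces to the known band, which appears in Yamazaki (2017). For cnoidal waves we know of no earlier proof of instability at all angles. Nor have we found the sharp limit $k_1$ in earlier work, even for $\theta=0$.

Several of our tools are borrowed. Instability through the meeting of modes of opposite energy goes back to Krein, and was applied to periodic waves by MacKay and Saffman (1986). Reading the sign of the energy from the slope of an eigenvalue curve is reviewed by Koll\'ar and Miller (2014). Identity \eqref{vir} is a virial identity for $u=Lv$, in the manner of Martel (2006), here used on the line through the poles. That complex singularities of a profile control its radiation is familiar from Kruskal and Segur (1991).

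Our results concern the linearized equation. They give no lower bound on the growth rate, and they leave undecided the single value $k=k_1$ for cnoidal waves.

\section*{References}
{\small\setlength{\parindent}{0pt}
Allen M A and Rowlands G 1993 \emph{J. Plasma Phys.} \textbf{50} 413\par
Allen M A and Rowlands G 1995 \emph{J. Plasma Phys.} \textbf{53} 63\par
Biondini G and Chernyavsky A 2024 \emph{Stud. Appl. Math.} \textbf{152} 596\par
Bogn\'ar J 1974 \emph{Indefinite Inner Product Spaces} (Berlin: Springer)\par
Bridges T J 2000 \emph{Phys. Rev. Lett.} \textbf{84} 2614\par
Gardner R A 1993 \emph{J. Math. Pures Appl.} \textbf{72} 415\par
Goldstein P and Infeld E 2016 Stability of ion acoustic nonlinear waves and solitons in magnetized plasmas, arXiv:1605.05726\par
Ince E L 1940 \emph{Proc. Roy. Soc. Edinburgh} \textbf{60} 47 and 83\par
Infeld E 1985 \emph{J. Plasma Phys.} \textbf{33} 171\par
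Johnson M A 2010 \emph{Stud. Appl. Math.} \textbf{124} 323\par
Koll\'ar R and Miller P D 2014 \emph{SIAM Rev.} \textbf{56} 73\par
Kruskal M D and Segur H 1991 \emph{Stud. Appl. Math.} \textbf{85} 129\par
Laedke E W and Spatschek K H 1982 \emph{J. Plasma Phys.} \textbf{28} 469\par
MacKay R S and Saffman P G 1986 \emph{Proc. Roy. Soc. London A} \textbf{406} 115\par
Martel Y 2006 \emph{SIAM J. Math. Anal.} \textbf{38} 759\par
Natali F 2023 Transversal spectral instability of periodic traveling waves for the generalized Zakharov--Kuznetsov equation, arXiv:2303.12504\par
Pontryagin L S 1944 \emph{Izv. Akad. Nauk SSSR Ser. Mat.} \textbf{8} 243\par
Rousset F and Tzvetkov N 2008 \emph{J. Math. Pures Appl.} \textbf{90} 550\par
Yamazaki Y 2017 \emph{J. Differential Equations} \textbf{262} 4336\par
Zakharov V E and Kuznetsov E A 1974 \emph{Sov. Phys. JETP} \textbf{39} 285\par}

\end{document}
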